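\documentclass[12pt]{iopart}
\usepackage{iopams}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\proof{\par\noindent{\it Proof.} }
\def\qed{\hfill$\square$\par\medskip}
\def\mat#1#2#3#4{\left(\begin{array}{cc}#1&#2\\#3&#4\end{array}\right)}
\def\cA{{\cal A}}
\def\cU{{\cal U}}
\def\bO{{\bf O}}
\def\bH{{\bf H}}
\begin{document}
\title[Relaxation in the Chiral Potts Chain]%
{Relaxation to the Generalized Gibbs Ensemble in the Superintegrable
Chiral Potts Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ground state sector of the superintegrable $N$-state chiral Potts
chain is known to be a product of two-level systems, one for each root
of a Drinfeld polynomial. For $N\ge3$ the chain is interacting, and
Wick's theorem is not available for its local operators. We show that
the expectation value of any local operator in a product state of this
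sector is a polynomial in finitely many single and double sums over the
roots. The polynomial does not depend on the length of the chain. From
this we prove that, after a sudden change of the coupling, every local
observable converges to its value in the generalized Gibbs ensemble.
No time average is taken, and the result holds for all $N$ and all
nonzero final couplings, the self-dual point included. We also prove
generalized eigenstate thermalization in this sector, and reduce all
local correlations at any time to single and double integrals.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The integrable chiral Potts model \cite{AMPTY,BPA} has a superintegrable
case, whose quantum chain \cite{vGR} shares the Onsager algebra with the
Ising chain. Its spectrum falls into Ising-like multiplets
\cite{Bax,AMP,Davies}, and the multiplet containing the ordered state is
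called the ground state sector. The eigenvectors in this sector were
constructed from a loop algebra in \cite{NiDe,AP2} for charge $Q=0$.
Au-Yang and Perk \cite{AP4} extended the construction to $Q\ne0$, with
the calculation of correlation functions as their goal.

The matrix elements of a single spin operator have since been found
\cite{Iorgov,AP5}. Much less is known about other local operators.
Fabricius and McCoy \cite{FM} computed pair correlations of short
three-state chains, and conjectured that the nearest-neighbour one is
quadratic in the inverse mode energies for every length. Zhu \cite{Zhu}
proved a symmetry of the pair correlations.

The same matrix elements control a central question about integrable
dynamics. Suppose that a chain is prepared in its ground state and that
a coupling is then changed suddenly. All local observables are expected
to converge to a generalized Gibbs ensemble (GGE), the state of largest
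entropy with the given values of the conserved charges \cite{Rigol}.
This is established for free fermions \cite{BMD,CEF,GEF}, and for the
Rule 54 cellular automaton with special initial states \cite{KBP}. For
interacting Hamiltonians such as the XXZ chain the expected limit can be
computed \cite{CE,Ilievski}, but we know of no proof that all local
observables reach it. For the chiral Potts chain, Lychkovskiy \cite{Lych}
solved the equations of motion of those operators that lie in the Onsager
algebra.

Here we prove relaxation to the GGE for all local operators of the
superintegrable chain. For $N\ge3$ these operators do not preserve the
multiplets and have no free-fermion form, so the Ising-like spectrum
does not decide the question. The main step is an exact factorization of
their expectation values, valid for finite chains.

We work with column operators, following Baxter's ``inverse'' model
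\cite{Bax}. They are built from the algebra of free parafermions
\cite{Fendley} and form an open $\tau_2$ model, for which we use the
averaging method of Tarasov \cite{Tarasov}. What we need from these
constructions is proved below. The factorization resembles the one known
for the XXZ chain \cite{JMS}, although the proof is different.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Preliminaries}

Let $N\ge2$, $\omega=\rme^{2\pi\rmi/N}$,
${\bf Z}|\sigma\rangle=\omega^\sigma|\sigma\rangle$ and
${\bf X}|\sigma\rangle=|\sigma+1\rangle$. Put $\nu(\omega^n)=n$ for
$0\le n<N$. On a periodic chain, whose length $L$ is always a multiple of
$N$, we consider
\begin{equation}
\fl\bH(\lambda)=\bH_0+\lambda\bH_1,\qquad
\bH_0=\frac1N\sum_{j=1}^L\nu({\bf Z}_j{\bf Z}_{j+1}^{-1}),\qquad
\bH_1=\frac1N\sum_{j=1}^L\nu({\bf X}_j).
\end{equation}
As $\sum_{b=1}^{N-1}2\omega^{bn}/(1-\omega^{-b})=N-1-2n$, this is the
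Hamiltonian of \cite{vGR} up to a positive factor and a constant.

We work in the space $Q=0$, where $\prod_j{\bf X}_j=1$. It has a basis
labelled by edge variables $n_j\equiv\sigma_j-\sigma_{j+1}$, with
$0\le n_j<N$ and $\sum n_j\equiv0$ mod $N$. The state with all $n_j=0$ is
$\Omega$. A {\it local operator} is a fixed operator on finitely many
neighbouring spins. Averaging it over the global spin shifts does not
change its expectation values in this space. We may therefore assume
that it acts on the edges $1,\ldots,R$ and preserves their sum mod $N$.

The Drinfeld polynomials $P_c$ of \cite{AP4} are given by
\begin{equation}
w_L(s)\equiv(1+s+\cdots+s^{N-1})^L=\sum_{c=0}^{N-1}s^cP_c(z),
\qquad z=s^N.
\label{drin}
\end{equation}
The polynomial $P_0$ has $m=(N-1)L/N$ simple negative roots $z_j$, see
the Appendix. We use the variables
\begin{equation}
x=x(z)=1/(1-z),\qquad y=\sqrt{x(1-x)},
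\end{equation}
and write $x_j$, $y_j$ for their values at $z_j$. The ground state sector
is the image of an isometry $\cU$ from $({\mathbb C}^2)^{\otimes m}$, with
$\cU|0\cdots0\rangle=\Omega$ and
\begin{equation}
\fl\bH(\lambda)\,\cU=\cU\sum_{j=1}^m h_\lambda(x_j),\qquad
h_\lambda(x)=\mat0001+\lambda\mat{1-x}{-y}{-y}{x}.
\label{sector}
\end{equation}
Here $h_\lambda(x_j)$ acts on the $j$th factor. This known result is
recovered in subsection \ref{gss}. The two eigenvalues of $h_\lambda(x)$
differ by
\begin{equation}
\epsilon(x)=\sqrt{(1-\lambda)^2+4\lambda x}.
\end{equation}
By a {\it product state} we mean $\cU(\bigotimes_j\rho_j)\cU^\dagger$,
where the $\rho_j$ are $2\times2$ density matrices with entries indexed by
$0,1$. Such a state is in general entangled in space.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Statement of the results}

Let $\rho^0(x)$ be an orthogonal projector of rank one, continuous for
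$0<x<1$, and start from the product state with $\rho_j=\rho^0(x_j)$. By
(\ref{sector}), this includes the lowest eigenvector of any
$\bH(\lambda_0)$ in the sector, which is the ground state in the
commensurate phases \cite{AMP}. In particular it includes $\Omega$ and the
paramagnetic state with all ${\bf X}_j=1$. It also includes all states
reached from these by varying the coupling during a finite time.

We let this state evolve with $\bH(\lambda)$, and denote expectation
values at time $t$ by $\langle\bO\rangle_{L,t}$. The $\tau_2$ transfer
matrix is constant on the sector \cite{NiDe,AP2}. The local charges of
Dolan and Grady \cite{DG} act on it, up to constants and a change of
basis, as $I_p=\sum_jx_j^ph_\lambda(x_j)$. The GGE is proportional to
$\exp(-\sum_p\theta_pI_p)$ on the sector, with the $\theta_p$ fixed by the
initial state and limiting cases allowed. As the $x_j$ are distinct, it is
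\begin{equation}
\varrho_{\rm GGE}=\cU\Big(\bigotimes_j\bar\rho(x_j)\Big)\cU^\dagger,
\label{gge}
\end{equation}
where $\bar\rho(x)$ is the diagonal part of $\rho^0(x)$ in the eigenbasis
of $h_\lambda(x)$.

\begin{theorem}\label{relax}
For every real $\lambda\ne0$ and every local operator $\bO$,
\begin{equation}
\lim_{t\to\infty}\lim_{L\to\infty}\langle\bO\rangle_{L,t}
=\lim_{L\to\infty}\tr(\varrho_{\rm GGE}\,\bO),
\end{equation}
and all these limits exist. The same value is reached when $t$ and $L$
tend to infinity together, with $t/L\to0$.
\end{theorem}

To state the factorization, we associate with density matrices
$\rho,\rho'$ at the points $x,x'$ the quantities
\begin{eqnarray}
S=\mat{\rho_{00}}{y\rho_{01}}{y\rho_{10}}{\rho_{11}},
\label{S}\\
D=y^2S_{00}S'_{11}+y'^2S_{11}S'_{00}-S_{01}S'_{10}-S_{10}S'_{01}.
\label{D}
\end{eqnarray}
For a product state this defines $S_j$ and $D_{jl}$. For $1\le c,d\le N-1$
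and integers $p\ge0$ we put
\begin{equation}
\fl\mu_{jc}=x_j\frac{P_c(z_j)}{P_0'(z_j)},\qquad
M_c^p=\sum_j\mu_{jc}\,x_j^pS_j,\qquad
M_{cd}^p=\sum_{j\ne l}\mu_{jc}\mu_{ld}\,\frac{x_j^pD_{jl}}{x_j-x_l}.
\label{sums}
\end{equation}

\begin{theorem}\label{factor}
For every local operator $\bO$ on $R$ edges there is a polynomial
$F_\bO$, in finitely many of the $M_{cd}^p$ and of the entries of the
$M_c^p$, such that
\begin{equation}
\langle\bO\rangle=F_\bO(M)
\end{equation}
for all $L\ge R$ and all pure product states. Each of its terms contains
at most $(N-1)(2R+6)$ summations over the roots.
\end{theorem}

The thermodynamic limit involves the probability densities $\beta_c$ on
$(0,1)$ and the root density $\beta$, where
\begin{equation}
\beta_c(x)=\frac{\sin(\pi c/N)}{\pi}\,x^{c/N-1}(1-x)^{-c/N},\qquad
\beta=\frac1N\sum_{c=1}^{N-1}\beta_c.
\end{equation}
For a measurable family of density matrices $\rho(x)$ we define
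\begin{eqnarray}
\fl M_c^p[\rho]=\int_0^1\beta_c(x)\,x^pS(x)\,\rmd x,\nonumber\\
\fl M_{cd}^p[\rho]=\frac12\int_0^1\!\!\int_0^1
\frac{\beta_c(x)\beta_d(x')x^p-\beta_c(x')\beta_d(x)x'^p}{x-x'}\,
D(x,x')\,\rmd x\,\rmd x'.
\label{ints}
\end{eqnarray}

\begin{theorem}\label{geth}
Consider a sequence of product states, pure or mixed, with $L\to\infty$
and
\begin{equation}
\frac1L\sum_jf(x_j)\rho_j\to\int_0^1f(x)\rho(x)\beta(x)\,\rmd x
\label{weak}
\end{equation}
for every continuous $f$ on $[0,1]$. Then
$\langle\bO\rangle\to F_\bO(M[\rho])$ for every local operator $\bO$.
\end{theorem}

The product eigenvectors of $\bH(\lambda)$ form a basis of the sector.
Theorem \ref{geth} says that their local properties depend only on the
limiting density of excited modes, with no exceptional sequences. This is
the generalized eigenstate thermalization proposed in \cite{CCR}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
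\section{Column Operators and the Ground State Sector}

In this section we write the pure product states as traces. Subsection
\ref{exch} introduces the operators, and subsection \ref{traces} shows how
their traces depend on the parameters. The wave functions are constructed
in subsection \ref{gss}. In subsection \ref{comm} we combine bra and ket
into a commuting family.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Exchange relations\label{exch}}

Let $q$ be a primitive $N$th root of unity. Take generators
$g_0,\ldots,g_k$ with $g_ig_{i+1}=qg_{i+1}g_i$ for $i\ge1$, all other pairs
commuting. The $a_i=g_i^N$ are central, and the ordered monomials with
exponents below $N$ are a basis over ${\mathbb C}[a_0,\ldots,a_k]$. We
write $\Tr$ for the coefficient of $1$ in this basis. It equals the
normalized trace of left multiplication.

Starting from $(\phi_0,\phi_1)=(g_0,0)$ at level 0, define polynomials in
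$s$ by
\begin{equation}
\phi_0'(s)=\phi_0(s)-s\phi_1(s),\qquad
\phi_1'(s)=g\,[\phi_0(s)-\phi_1(s)].
\label{rec}
\end{equation}
In this section a prime means the next level, $g$ is the new generator and
$a=g^N$. Thus $\phi_0g=g\phi_0$ and $\phi_1g=qg\phi_1$. At level $k$ the
degrees of $\phi_0$ and $\phi_1$ are $\lfloor k/2\rfloor$ and
$\lfloor(k-1)/2\rfloor$.

Put $U=\phi_0(s)\phi_1(u)$ and $V=\phi_1(s)\phi_0(u)$. The four expressions
\begin{equation}
\fl C_0=\phi_0(s)\phi_0(u),\quad C_1=\phi_1(s)\phi_1(u),\quad
E_1=uU+sV,\quad E_2=U+qV
\label{sym}
\end{equation}
are symmetric in $s$ and $u$. This follows by induction, since (\ref{rec})
gives
\begin{eqnarray}
C_0'=C_0-E_1+suC_1,\qquad C_1'=g^2(C_0-E_2+qC_1),\nonumber\\
E_1'=g\,[(s+u)C_0-E_1-suE_2+(1+q)suC_1],\nonumber\\
E_2'=g\,[(1+q)C_0-qE_1-E_2+q(s+u)C_1].
\end{eqnarray}
Writing $E_1-sE_2$ in its two equal forms, we obtain
\begin{equation}
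\fl(u-s)\phi_0(s)\phi_1(u)=(u-qs)\phi_1(u)\phi_0(s)
+(q-1)s\,\phi_1(s)\phi_0(u).
\label{exchange}
\end{equation}
At $u=qs$ this reads $\phi_0(s)\phi_1(qs)=\phi_1(s)\phi_0(qs)$. Hence a
product $\phi_{i_1}(s)\phi_{i_2}(qs)\cdots\phi_{i_n}(q^{n-1}s)$ depends on
the indices only through their sum. We call this the {\it string rule}.

Define the averages $\psi_i$ and the column operators $\Phi_n$,
$0\le n<N$, by
\begin{equation}
\fl\psi_i(s^N)=\prod_{b=0}^{N-1}\phi_i(q^bs),\qquad
\Phi_n=\phi_1(q)\cdots\phi_1(q^n)\,\phi_0(q^{n+1})\cdots\phi_0(q^{N-1}).
\label{aver}
\end{equation}
For a scalar $\alpha$, the string rule and
$\prod_{b=0}^{N-1}(1-\alpha q^b)=1-\alpha^N$ give
\begin{eqnarray}
\prod_{b=0}^{N-1}[\phi_0(q^bs)-\alpha q^{\pm b}\phi_1(q^bs)]
=\psi_0(z)-\alpha^N\psi_1(z),
\label{full}\\
\prod_{b=1}^{N-1}[\phi_0(q^b)-\alpha q^{b}\phi_1(q^b)]
=\sum_{n=0}^{N-1}\alpha^n\Phi_n,
\label{part}
\end{eqnarray}
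with $b$ increasing from left to right. Using (\ref{full}) with $\alpha=s$
and with $\alpha=q^{-1}$, we find
\begin{equation}
\psi_0'=\psi_0-z\psi_1,\qquad\psi_1'=a\,(\psi_0-\psi_1).
\label{avrec}
\end{equation}
So the $k+1$ coefficients of the pair $\psi=(\psi_0,\psi_1)$ at level $k$
are polynomials in $a_0,\ldots,a_k$. The recursion can be inverted
rationally, because $a=\psi_1'(1)/\psi_0'(1)$. These coefficients are
therefore algebraically independent, and generate the field
${\mathbb C}(a_0,\ldots,a_k)$. We use them as the parameters from now on.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Traces\label{traces}}

For a monic polynomial $w(s)=\prod_{i=1}^{Nr}(s-s_i)$ we write
\begin{equation}
\bar w(z)=\frac1N\sum_{b=0}^{N-1}w(\omega^bs)=\prod_{j=1}^r(z-\zeta_j).
\end{equation}

\begin{lemma}\label{trace}
Let $W=\phi_{i_1}(s_1)\cdots\phi_{i_{Nr}}(s_{Nr})$. Then
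$\Tr W=\Theta(\psi)$, where $\Theta$ is a polynomial in the coefficients of
$\psi$ and is the same at all levels. For every polynomial $f$ and every
pair of polynomials $\tilde\psi$,
\begin{equation}
\Theta(f\psi+\bar w\tilde\psi)=\Theta(\psi)\prod_{j=1}^rf(\zeta_j).
\label{multi}
\end{equation}
If one factor of $W$ is $\phi_0(0)$, then $\psi_0(0)$ divides $\Theta$.
\end{lemma}

\proof Let $\cal C$ be the polynomial ring in the coefficients of $\psi$.
The coefficients of $\phi_0$ commute. They generate a finite module over
the ring generated by those of $\psi_0$, since the homogeneous equations
$\prod_b\phi_0(q^bs)\equiv0$ have only the zero solution. The same holds
for $\phi_1$. After division by $u-s$, (\ref{exchange}) moves any
coefficient of $\phi_0$ to the right of any coefficient of $\phi_1$. Hence
the algebra generated by both sets is a finite $\cal C$-module.

It follows that the eigenvalues of left multiplication by $W$ are integral
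over $\cal C$, and so is $\Tr W$. This trace also lies in the fraction
field of $\cal C$, so it lies in $\cal C$. If $W=\phi_0(0)W_1=g_0W_1$, then
$W^N=a_0W_1^N$, and the same argument puts $\Theta^N/a_0$ in $\cal C$. As
$a_0=\psi_0(0)$, this proves the last statement.

Setting $g_1=0$ reduces level $k$ to level $k-1$, so $\Theta$ does not
depend on the level. Scaling $g_0$ shows that it is homogeneous of degree
$r$. Setting $g_2=0$ turns $\phi(s)$ into $1-sg_1$ times the pair of level
$k-2$ built from $g_0,g_3,\ldots,g_k$, which commute with $g_1$. Since
\begin{equation}
\Tr\prod_i(1-s_ig_1)=\prod_j(1-a_1\zeta_j),
\end{equation}
we obtain $\Theta((1-a_1z)\psi)=\Theta(\psi)\prod_j(1-a_1\zeta_j)$.

Suppose that the $\zeta_j$ are distinct and nonzero. Then $\Theta$ vanishes
whenever both components of some $\psi(\zeta_j)$ vanish. For large $k$,
include these $2r$ components in a system of linear coordinates. Each
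monomial of $\Theta$ contains a component of every $\psi(\zeta_j)$, and has
degree $r$. Thus $\Theta$ is a multilinear function of
$\psi(\zeta_1),\ldots,\psi(\zeta_r)$. This gives (\ref{multi}) for generic
$s_i$, and continuity gives it for all $s_i$.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Wave functions\label{gss}}

We now take $q=\omega^{-1}$ and define
\begin{equation}
\Psi_\psi(n_1,\ldots,n_L)=\Tr(\Phi_{n_1}\cdots\Phi_{n_L}).
\end{equation}
Counting powers of the last generator shows that this vanishes unless
$\sum n_j\equiv0$. Lemma \ref{trace} applies with $w=w_L$ and
$\bar w=P_0$. It yields a linear map $\cU$ such that
\begin{equation}
\Psi_\psi=\cU\bigotimes_{j=1}^m
\big(\psi_0(z_j),\,\sqrt{-z_j}\,\psi_1(z_j)\big),
\label{coh}
\end{equation}
and level 0 gives $\cU|0\cdots0\rangle=\Omega$.

By (\ref{part}), $\Phi_0'=\sum_n\Phi_n$. The string rule gives
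$\Phi'_{n+1}\phi_0'(1)=\Phi_n'\phi_1'(1)=\Phi_n'g\,\phi_0'(1)$. The factor
$\phi_0'(1)$ can be cancelled, because its average is not zero. Hence
$\Phi'_{n'}=(\sum_n\Phi_n)g^{n'}$. Moving the powers of $g$ to the right in
the trace, we find
\begin{equation}
\Psi_{\psi'}=a^{\bH_0}\,{\bf W}\Psi_\psi,\qquad
{\bf W}(n',n)=\omega^{\sum_{i<j}n_i'n_j}.
\label{KW}
\end{equation}
Here ${\bf W}$ is the Kramers--Wannier transformation. It is a Fourier
transform on the group of edge configurations, so $N^{-(L-1)/2}{\bf W}$ is
unitary. It satisfies
${\bf W}{\bf X}_j={\bf Z}_{j-1}{\bf Z}_j^{-1}{\bf W}$, and therefore
${\bf W}\bH_1=\bH_0{\bf W}$.

Compare (\ref{KW}) with (\ref{avrec}), and use
$\prod_j(1-z_j)=P_0(1)=N^{L-1}$. This gives
\begin{equation}
\fl\bH_0\,\cU=\cU\sum_j\mat0001_{\!j},\qquad
\frac{{\bf W}\,\cU}{N^{(L-1)/2}}=\cU\bigotimes_j
\mat{\sqrt{x_j}}{\sqrt{1-x_j}}{\sqrt{1-x_j}}{-\sqrt{x_j}},
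\label{inter}
\end{equation}
from which (\ref{sector}) follows. Moreover, $\cU^\dagger\cU$ commutes with
both operators on $({\mathbb C}^2)^{\otimes m}$ in (\ref{inter}), and fixes
$|0\cdots0\rangle$. This vector is cyclic for them, because the tensors in
(\ref{coh}) span the space. Hence $\cU$ is an isometry.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{A commuting family\label{comm}}

For the bra we use an independent copy of the construction, with $q$
replaced by $q^{-1}$, and mark it by a star. If $\psi^*$ is the complex
conjugate of $\psi$, then $\Psi^*_{\psi^*}$ is the complex conjugate of
$\Psi_\psi$. Define
\begin{equation}
\fl A(s)=\phi_0(s)\otimes\phi_0^*(s)-s\,\phi_1(s)\otimes\phi_1^*(s),\qquad
\cA(z)=\psi_0\psi_0^*-z\,\psi_1\psi_1^*.
\end{equation}

\begin{lemma}\label{family}
The operators $A(s)$ commute, and
\begin{equation}
\prod_{b=0}^{N-1}A(q^bs)=\cA(z),\qquad
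\prod_{b=1}^{N-1}A(q^b)=\sum_{n=0}^{N-1}\Phi_n\otimes\Phi_n^*.
\label{norm}
\end{equation}
\end{lemma}

\proof We have
$A(s)A(u)=C_0C_0^*-(uUU^*+sVV^*)+suC_1C_1^*$, omitting tensor signs.
Solving (\ref{sym}) for $U$ and $V$ gives
\begin{eqnarray}
\fl(qu-s)(q^{-1}u-s)(uUU^*+sVV^*)\nonumber\\
=(s+u)(E_1E_1^*+suE_2E_2^*)-su\,[(1+q)E_1E_2^*+(1+q^{-1})E_2E_1^*].
\end{eqnarray}
The right side and the scalar factor on the left are symmetric in $s,u$.
Hence so is $A(s)A(u)$.

Now expand either product in (\ref{norm}). By the string rule, the first
tensor factor of a term depends only on its number $n$ of indices 1. For
fixed $n$, the second factors add up to the coefficient of $\alpha^n$ in
$\prod_b[\phi_0^*(q^bs)-\alpha q^bs\,\phi_1^*(q^bs)]$. These brackets
commute by (\ref{sym}). We may thus reorder them and apply the starred
versions of (\ref{full}) and (\ref{part}).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
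\section{Factorization of Local Expectation Values}

We now prove Theorem \ref{factor}. We replace $w_L$ by an arbitrary
polynomial $w$, and evaluate the resulting trace in two ways. Subsection
\ref{expand} expands it over the zeros of $\cA$, while Lemma \ref{trace}
expresses it through the zeros of $\bar w$. In subsection \ref{kernels} the
comparison gives kernels that do not depend on $L$. We show in subsection
\ref{bound} that only finitely many terms survive, and factorize them in
subsection \ref{pairs}. In this section $x_1,\ldots,x_r$ are free
variables, and the points belonging to the Drinfeld roots are written
$x(z_j)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Expansion over the zeros of $\cA$\label{expand}}

Let $\bO$ have matrix elements $O(n',n)$ on the edges $1,\ldots,R$. For a
monic $w=\prod_i(s-s_i)$ of degree divisible by $N$, put
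\begin{eqnarray}
Y=\sum_{n,n'}O(n',n)\,
(\Phi_{n_1}\cdots\Phi_{n_R}\otimes\Phi^*_{n_1'}\cdots\Phi^*_{n_R'})\,A(1)^R,
\nonumber\\
T(w)=\Tr\Big[Y\prod_iA(s_i)\Big].
\end{eqnarray}
By Lemma \ref{family},
\begin{equation}
T(w_L)=\cA(1)^R\sum_n\Psi^*_{\psi^*}(n)\,(\bO\Psi_\psi)(n),
\label{phys}
\end{equation}
while (\ref{coh}) gives
$\sum_n\Psi^*_{\psi^*}(n)\Psi_\psi(n)=\prod_j\cA(z_j)$.

We take the levels of $\psi,\psi^*$ to be $(2\ell,2\ell)$, or occasionally
$(2\ell-1,2\ell)$ or $(2\ell,2\ell-1)$, with $\ell$ large. We call
$\psi,\psi^*$ {\it admissible} if
\begin{equation}
\psi\equiv\psi^*\equiv(1,0)\quad\hbox{mod }(z-1)^R.
\label{adm}
\end{equation}
Then $\cA(1)=1$. For large $\ell$ the values at the $z_j$ remain free, so no
states are lost. We call $\psi,\psi^*$ {\it generic} if $\cA$ has the
largest degree allowed by the levels, and its zeros $\eta_l$ are simple and
nonzero. Examples with $\psi_1=\psi_1^*=0$ show that generic choices are
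dense among the admissible ones.

For generic $\psi,\psi^*$ there are numbers $e_u$, independent of $w$, such
that
\begin{equation}
\frac{T(w)}{\prod_j\cA(\zeta_j)}
=\sum_ue_u\prod_l\frac{w(u_l)}{\bar w(\eta_l)}.
\label{spec}
\end{equation}
The sum runs over all choices $u=(u_l)$ of roots $u_l^N=\eta_l$.

To see this, give numerical values to the $a_i$ and $a_i^*$. The polynomial
$A(s)/A(0)$ has commuting coefficients and degree at most $\deg\cA$. By
(\ref{norm}), its average is $\prod_l(1-z/\eta_l)$. The scalar polynomials
with this average and constant term 1 are $\prod_l(1-s/u_l)$. They are
simple solutions of the corresponding equations for the coefficients,
because the distinct nonzero $u_l$ are local coordinates. Consequently
\begin{equation}
A(s)=A(0)\sum_u\Pi_u\prod_l(1-s/u_l),
\end{equation}
where the orthogonal idempotents $\Pi_u$ are interpolation polynomials in
the coefficients of $A(s)/A(0)$. Since $A(0)^N=\cA(0)$, this gives
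(\ref{spec}) with $e_u=\Tr(Y\Pi_u)$. By Lemma \ref{trace} the $e_u$ are
continuous in $\psi,\psi^*$. Thus (\ref{spec}) extends to those generic
$\psi,\psi^*$ that do not come from finite values of the $a_i,a_i^*$.

Put $\xi_l=x(\eta_l)$. For $c=(c_1,\ldots,c_r)$ with $1\le c_i\le N-1$,
define
\begin{equation}
G_c(x_1,\ldots,x_r)=\sum_{l_1,\ldots,l_r\ {\rm distinct}}\ \sum_ue_u
\prod_{i=1}^r\frac{\xi_{l_i}u_{l_i}^{c_i}}{\xi_{l_i}-x_i}.
\label{G}
\end{equation}
When the $\zeta_j$ are distinct, partial fractions give
\begin{equation}
\frac{w(s)}{\bar w(z)}=1+\sum_j\sum_{c=1}^{N-1}
\frac{\chi_{jc}\,s^c}{z-\zeta_j}.
\label{pf}
\end{equation}
We insert this in (\ref{spec}), expand the product over $l$, and use
$1/(\eta_l-\zeta)=x\xi_l/(\xi_l-x)$ with $x=x(\zeta)$. The result is
\begin{equation}
\fl\frac{T(w)}{\prod_j\cA(\zeta_j)}=\sum_{r\ge0}\frac1{r!}
\sum_{j_1,\ldots,j_r}\sum_c\,
G_c\big(x(\zeta_{j_1}),\ldots,x(\zeta_{j_r})\big)
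\prod_{i=1}^r\chi_{j_ic_i}\,x(\zeta_{j_i}),
\label{series}
\end{equation}
where the $j_i$ may coincide. For $w=w_L$ we have
$\chi_{jc}\,x(z_j)=\mu_{jc}$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{The kernels\label{kernels}}

We pass to the variable $x$ by setting
\begin{equation}
\fl v(x)=(x^\ell\psi_0,\,x^{\ell-1}\psi_1),\qquad
(v,v^*)_x\equiv v_0v_0^*+x(1-x)v_1v_1^*=x^{2\ell}\cA,
\end{equation}
with $v^*$ defined like $v$. The components of $v$ are polynomials in $x$.
At even level, admissibility imposes only
\begin{equation}
v_0=x^\ell+O(x^{\ell-R}),\qquad v_1=O(x^{\ell-R-1})\qquad(x\to\infty).
\label{admx}
\end{equation}
Odd level adds the condition $v_0(0)=0$. The polynomial $(v,v^*)_x$ is
monic. Its zeros are the $\xi_l$, together with $x=0$ if one level is odd.

Fix $c$ and distinct points $\zeta_1,\ldots,\zeta_r\ne1$. Choose $w$ by
(\ref{pf}), with only the $\chi_{ic_i}$ different from zero. Then $T(w)$ is
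a sum of products of an unstarred and a starred trace. Lemma \ref{trace}
applies to each, with $\bar w$ replaced by $(z-1)^R\bar w$. By
(\ref{multi}) and (\ref{adm}), the unstarred trace depends only on the
$\psi(\zeta_i)$ and is homogeneous of degree one in each. Being a
polynomial, it is multilinear in them, and likewise for the starred trace.
The coefficient of $\prod_i\chi_{ic_i}$ in (\ref{series}) now gives
\begin{equation}
\fl\Gamma\equiv G_c(x_1,\ldots,x_r)\prod_{i=1}^r(v,v^*)_{x_i}
=K_c\big[v(x_1)\otimes v^*(x_1),\ldots,v(x_r)\otimes v^*(x_r)\big].
\label{K}
\end{equation}
Here $K_c[B_1,\ldots,B_r]$ is a multilinear form in $2\times2$ matrices. Its
coefficients are functions of $x_1,\ldots,x_r$, and do not depend on $v$,
$v^*$ or the levels. For $r=0$ it is a constant. By (\ref{G}), $\Gamma$ is a
polynomial of degree less than $2\ell$ in each $x_i$. We write
\begin{equation}
\det(B,B')=B_{00}B'_{11}+B_{11}B'_{00}-B_{01}B'_{10}-B_{10}B'_{01}.
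\end{equation}

\begin{lemma}\label{kernel}
The form $K_c$ has the following properties.

{\rm(i)} It is rational, regular where the $x_i$ are distinct, and
$O(x_i^{2R+1})$ as one $x_i\to\infty$. It is invariant under permutations of
the triples $(c_i,x_i,B_i)$.

{\rm(ii)} At $x_i=0$ and at $x_i=1$ it depends on $B_i$ only through the
entry $B_{i,00}$.

{\rm(iii)} Along $x_i=x_j$ it has at most a simple pole. The residue is
$\det(B_i,B_j)$ times a form in the other matrices.

{\rm(iv)} Let $f,f^*$ be polynomial vectors with $(f,f^*)_x\equiv0$. Then
$K_c$, evaluated on $B_i=f(x_i)\otimes f^*(x_i)$, is a polynomial that
vanishes whenever two $x_i$ coincide.
\end{lemma}

\proof For large $\ell$, the values and first derivatives of $v$ and $v^*$
at finitely many points can be prescribed freely. So can the coefficients
of $x^{\ell-R-1}$ in $v_1$ and $v_1^*$.

(i) At distinct points, finitely many generic choices of $v,v^*$ make the
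arguments in (\ref{K}) a basis of the tensor space. Solving for $K_c$ shows
that it is rational and regular there. It also inherits the symmetry of
(\ref{G}). For $x_1\to\infty$ we first divide the two components of $v(x_1)$
and $v^*(x_1)$ by $x_1^\ell$ and $x_1^{\ell-R-1}$. The limiting arguments
still span the space, so $\Gamma=O(x_1^{2\ell-1})$ gives the stated bound.

(ii) If $\psi$ has odd level, then $\Gamma=0$ at $x_1=0$, while
$v(0)=(0,v_1(0))$ and $v^*(0)$ is arbitrary. Hence the coefficients of
$B_{1,10}$ and $B_{1,11}$ vanish at $x_1=0$. Taking $\psi^*$ of odd level
does the same for $B_{1,01}$. If $x_1=1$, then $\zeta_1=0$ and $w(0)=0$. So
$T(w)$ contains the factor $A(0)=\phi_0(0)\otimes\phi_0^*(0)$, and is
divisible by $\psi_0(0)\psi_0^*(0)$ by Lemma \ref{trace}.

(iii) and (iv). Take even levels, and let $x_1=x_2+\delta$ with
$x_2,\ldots,x_r$ generic. Write
$v(x_1)\otimes v(x_2)=\sigma+\delta\kappa\,\varepsilon$, with $\sigma$
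symmetric and $\varepsilon$ a fixed antisymmetric tensor, and similarly for
$v^*$. At $\delta=0$ we have $\sigma=v\otimes v$, and $\kappa$ is a constant
multiple of the Wronskian of $v_0,v_1$. Splitting $K_c$ in the same way and
suppressing the other arguments, we have
\begin{equation}
\Gamma=K^{ss}[\sigma,\sigma^*]+\delta K^{sa}[\sigma]\,\kappa^*
+\delta K^{as}[\sigma^*]\,\kappa+\delta^2K^{aa}\,\kappa\kappa^*.
\label{split}
\end{equation}
The pairs $(v\otimes v,\kappa)$ span a space of dimension four. As in (i),
it follows that $K^{ss}$, $\delta K^{sa}$, $\delta K^{as}$ and
$\delta^2K^{aa}$ are regular at $\delta=0$.

Because $l_1\ne l_2$ in (\ref{G}), the polynomial $\Gamma$ at $\delta=0$ is
divisible by $(v,v^*)_{x_2}$. By continuity this holds for all admissible
$v,v^*$. So (\ref{split}) vanishes at $\delta=0$ whenever
$(v,v^*)_{x_2}=0$. Under this condition $\kappa$ and $\kappa^*$ are still
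free, and either $v(x_2)$ or $v^*(x_2)$ can be any nonzero vector. Hence the
four terms vanish separately. Thus $K^{sa}$, $K^{as}$ and $\delta K^{aa}$ are
regular, which is (iii). Also $K^{ss}[v\otimes v,v^*\otimes v^*]=0$ at
$\delta=0$ when $(v,v^*)_{x_2}=0$. Substituting $f,f^*$ in (\ref{split}), we
see that each term tends to zero with $\delta$, which is (iv).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Termination of the expansion\label{bound}}

\begin{lemma}\label{stop}
$G_c=0$ for $r>(N-1)(2R+6)$.
\end{lemma}

\proof Some value, say that of $c_1$, occurs $r'>2R+6$ times among the
$c_i$. Let $f$ be a polynomial vector of degree at most $\lceil r/2\rceil$,
and take $f^*=(-x(1-x)f_1,\,f_0)$. Then $(f,f^*)_x\equiv0$, and
$f\otimes f^*$ has degree at most $r+3$.

By Lemma \ref{kernel}(i), the polynomial in Lemma \ref{kernel}(iv) has
degree at most $r+2R+4$ in $x_1$. It vanishes at $x_1=x_i$ for each $i>1$.
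If $c_i=c_1$, it is symmetric in $x_1$ and $x_i$, so this zero is double. We
have found $r+r'-2>r+2R+4$ zeros, and the polynomial vanishes identically.

By rational interpolation, the ratio $f_1/f_0$ takes generic values at $r$
given points. Hence, for distinct $x_i\ne0,1$, the form $K_c$ vanishes on
all arguments $B_i=v_i\otimes v_i^*$ with $(v_i,v_i^*)_{x_i}=0$. In
particular $\Gamma(\xi_{l_1},\ldots,\xi_{l_r})=0$ for distinct $l_i$. These
values are nonzero multiples of the coefficients of
$\prod_i(\xi_{l_i}-x_i)^{-1}$ in (\ref{G}).\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Reduction to single and double sums\label{pairs}}

Replace each $B_i$ by the matrix $S_i$ obtained by multiplying all entries
except $B_{i,00}$ by $y_i^2$. By Lemma \ref{kernel}(ii), this creates no new
poles in $K_c$. The expression (\ref{D}) becomes
$D_{ij}=y_i^2y_j^2\det(B_i,B_j)$. Thus $K_c$ satisfies the hypotheses of the
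next lemma.

\begin{lemma}\label{wick}
Let $K$ be a multilinear form in $S_1,\ldots,S_r$ whose coefficients are
polynomials divided by $\prod_{i<j}(x_i-x_j)$. Suppose that its residue
along each $x_i=x_j$ is a multiple of $D_{ij}$. Then $K$ is a linear
combination of products of factors
\begin{equation}
x_i^p\,S_{i,\alpha\alpha'}\qquad\hbox{and}\qquad
\frac{x_i^p\,D_{ij}}{x_i-x_j},
\label{factors}
\end{equation}
in which each index belongs to exactly one factor.
\end{lemma}

\proof Write the residue at $x_1=x_j$ as $D_{1j}K_j$. Up to sign, $K_j$ is
the coefficient of $S_{1,01}S_{j,10}$ in this residue, so its poles lie on
diagonals.

We claim that $K_j$ has no pole at $x_j=x_l$. It suffices to treat $j=2$
and $l=3$, with $x_3,\ldots,x_r$ generic. We return to the variables $B_i$
and fix $B_4,\ldots,B_r$. Apply the identity
\begin{equation}
\mathop{\rm Res}_{x_2=x_3}\mathop{\rm Res}_{x_1=x_2}
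+\mathop{\rm Res}_{x_2=x_3}\mathop{\rm Res}_{x_1=x_3}
-\mathop{\rm Res}_{x_1=x_3}\mathop{\rm Res}_{x_2=x_3}=0
\end{equation}
to $(x_2-x_3)^nK$, with $n\ge0$. It gives linear forms $\Lambda_i$ with
\begin{equation}
\fl\det(B_1,B_2)\Lambda_3(B_3)+\det(B_1,B_3)\Lambda_2(B_2)
+\det(B_2,B_3)\Lambda_1(B_1)=0.
\end{equation}
Taking $B_1=B_2$ of rank one shows that $\Lambda_1+\Lambda_2=0$. The same
holds for the other two pairs, so all $\Lambda_i$ vanish. As $n$ is
arbitrary, the claim follows.

Hence $K_j$ is a polynomial in $x_j$, and its coefficients satisfy the
hypotheses in the $r-2$ variables other than $x_1,x_j$. The difference
\begin{equation}
K-\sum_{j>1}\frac{D_{1j}K_j}{x_1-x_j}
\end{equation}
is a polynomial in $x_1$. By the claim, its coefficients with respect to
$x_1$ and $S_1$ satisfy the hypotheses in $x_2,\ldots,x_r$. Induction on $r$
completes the proof.\qed

We can now prove Theorem \ref{factor}. By (\ref{K}), $G_c$ is the value of
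$K_c$ on $B(x_1),\ldots,B(x_r)$, where $B(x)=v\otimes v^*/(v,v^*)_x$. Since
$B(x)$ has rank one, $\det(B(x),B(x'))$ vanishes to second order at $x=x'$.
So the second factor in (\ref{factors}) extends continuously to $x_i=x_j$,
with the value zero.

Take $w=w_L$ in (\ref{series}). By (\ref{phys}), the left side is the
normalized matrix element of $\bO$. On the right, Lemma \ref{stop} leaves
only the terms with $r\le(N-1)(2R+6)$. By Lemma \ref{wick}, the sums over
$j_1,\ldots,j_r$ factorize into the sums (\ref{sums}). The coefficients come
from the $K_c$, and do not depend on $L$.

For large $\ell$, the values of generic admissible $v,v^*$ at the points
$x(z_j)$ are dense among all values. By continuity we may take those of
$v^*$ conjugate to those of $v$. The $j$th vector in (\ref{coh}) is
proportional to $(v_0,yv_1)$, so the matrix $S$ obtained from $B$ is the one
in (\ref{S}). This proves Theorem \ref{factor}.

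%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Thermodynamic Limit and Relaxation}

From here on $x_j$ again means $x(z_j)$. We need the following facts, which
are proved in the Appendix. With a constant $\gamma>0$ depending only on
$N$,
\begin{equation}
0\le\mu_{jc}\le N/L,\qquad
|x_j-x_l|\ge\gamma\,y_j^2/L\quad(l\ne j).
\label{global}
\end{equation}
Uniformly on each compact subset of $(0,1)$, with the roots in increasing
order,
\begin{equation}
x_{j+1}-x_j=\frac{1+o(1)}{L\beta(x_j)},\qquad
\mu_{jc}=\frac{\beta_c(x_j)}{L\beta(x_j)}+O(\rme^{-\gamma'L}),
\label{local}
\end{equation}
for some $\gamma'>0$. Let ${\cal E}_\delta$ be the set of $j$ with
$x_j\notin[\delta,1-\delta]$. Since $\int_0^1\beta\,\rmd x=m/L$, it follows
that
\begin{equation}
\lim_{\delta\to0}\limsup_{L\to\infty}|{\cal E}_\delta|/L=0.
\label{ends}
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
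\subsection{Limits of product states}

We prove Theorem \ref{geth}, first for pure states. By Theorem \ref{factor}
it is enough to show that the sums (\ref{sums}) tend to the integrals
(\ref{ints}). For $M_c^p$ this follows directly from (\ref{weak}) and
(\ref{global})--(\ref{ends}).

For $M_{cd}^p$ we use the inequality of Montgomery and Vaughan
\cite[Theorem 2]{MV}. For distinct real $x_j$, and
$d_j=\min_{l\ne j}|x_j-x_l|$, its bilinear form is
\begin{equation}
\Big|\sum_{j\ne l}\frac{b_jb'_l}{x_j-x_l}\Big|\le\frac{3\pi}2
\Big(\sum_j\frac{|b_j|^2}{d_j}\Big)^{1/2}
\Big(\sum_l\frac{|b'_l|^2}{d_l}\Big)^{1/2}.
\label{hilbert}
\end{equation}
Each of the four terms of $D_{jl}$ is an entry of $\rho_j$, times an entry of
$\rho_l$, times one of $y_j^2$, $y_l^2$ and $y_jy_l$. The first two cases
reduce to the third plus a bounded kernel, because
\begin{equation}
|y_j^2-y_jy_l|\le|y_j^2-y_l^2|\le|x_j-x_l|.
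\end{equation}
Now (\ref{global}) and (\ref{hilbert}) show that the terms of $M_{cd}^p$
with $j$ or $l$ in ${\cal E}_\delta$ add up to
$O((|{\cal E}_\delta|/L)^{1/2})$, uniformly in the state.

We symmetrize the remaining terms, using $D_{jl}=D_{lj}$. By (\ref{local}),
the coefficient of $D_{jl}$ becomes
\begin{equation}
\frac{\beta_c(x_j)\beta_d(x_l)x_j^p-\beta_c(x_l)\beta_d(x_j)x_l^p}
{2L^2\beta(x_j)\beta(x_l)\,(x_j-x_l)},
\end{equation}
up to an exponentially small error. Apart from the factor $L^{-2}$, this is
a fixed continuous function on $[\delta,1-\delta]^2$, diagonal included. It
can be approximated uniformly by sums of products $f(x_j)f'(x_l)$. The
missing terms $j=l$ contribute $O(1/L)$. Hence (\ref{weak}) shows that this
part of the sum tends to the integral (\ref{ints}) over
$[\delta,1-\delta]^2$.

The full integral converges absolutely. Indeed
$|D|\le2(y^2+y'^2)$, and the derivative of $\beta_c$ is $O(\beta_c/y^2)$. We
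use the mean value theorem when $|x-x'|<\frac12\max(y^2,y'^2)$, and the
triangle inequality otherwise. In both cases the integrand is
$O(\beta(x)\beta(x'))$. Letting $\delta\to0$ and using (\ref{ends}) proves
the theorem for pure states.

For mixed states, write each $\rho_j$ as the mean of a random projector,
choosing these projectors independently. The product state is the mean of
the resulting pure product states. By Hoeffding's inequality and the
Borel--Cantelli lemma, these satisfy (\ref{weak}) almost surely for a
countable dense set of $f$, and so for all $f$. Since
$|\langle\bO\rangle|\le\|\bO\|$, bounded convergence completes the proof.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Large times}

We finally prove Theorem \ref{relax}. By (\ref{sector}), the state at time
$t$ is the product state with $\rho_j=\rho^t(x_j)$, where
\begin{equation}
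\rho^t=\rme^{-\rmi th_\lambda}\rho^0\,\rme^{\rmi th_\lambda}
=\bar\rho+\rme^{\rmi t\epsilon}\rho_+
+\rme^{-\rmi t\epsilon}\rho_+^\dagger.
\end{equation}
The matrices $\bar\rho(x)$ and $\rho_+(x)$ are bounded and continuous on
$(0,1)$. Theorem \ref{geth} gives
\begin{equation}
\fl\lim_{L\to\infty}\langle\bO\rangle_{L,t}=F_\bO(M[\rho^t]),\qquad
\lim_{L\to\infty}\tr(\varrho_{\rm GGE}\,\bO)=F_\bO(M[\bar\rho]).
\label{alltimes}
\end{equation}
For $\lambda\ne0$ the derivative of $\epsilon$ has no zero in $(0,1)$. We may
therefore use $\epsilon(x)$ and $\epsilon(x')$ as integration variables in the
absolutely convergent integrals (\ref{ints}). The Riemann--Lebesgue lemma
then gives $M[\rho^t]\to M[\bar\rho]$, which proves the first statement.

For the joint limit, let $f$ be continuous with compact support in $(0,1)$.
By (\ref{local}),
\begin{equation}
\fl\frac1L\sum_jf(x_j)\rho_+(x_j)\rme^{\rmi t\epsilon(x_j)}
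=\int_0^1f\rho_+\rme^{\rmi t\epsilon}\beta\,\rmd x+o(1)+O(t/L).
\end{equation}
This tends to zero if $t\to\infty$ and $t/L\to0$. Together with
(\ref{ends}), it shows that (\ref{weak}) holds with $\rho=\bar\rho$. Theorem
\ref{geth} gives the second statement.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Summary and Outlook}

In the product states of the ground state sector, every local expectation
value is a polynomial in the sums (\ref{sums}). All $N$ Drinfeld polynomials
enter through the weights $\mu_{jc}$, although the states have $Q=0$. In the
infinite chain, (\ref{alltimes}) expresses every local correlation at every
time through the integrals (\ref{ints}), and these converge to their values
in the GGE. For $\lambda=\lambda_0$ the same formula gives the ground state
correlations in the commensurate phases. The bound on the number of
summations proves, for all $N$ and all local operators, a boundedness of the
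kind conjectured in \cite{FM}, though not the sharp degree proposed there.

The polynomial $F_\bO$ is determined by finitely many traces through
(\ref{K}), but we have not found a closed form for it. Our initial states lie
in the ground state sector and are invariant under the global spin shift.
Initial states with weight in other multiplets, and the decay of charged
operators from states of broken symmetry, require further work.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Roots of the Drinfeld Polynomial}

We first show that the $P_c$ interlace. This is known in combinatorics
\cite{Joch}, and we include a short proof. Extend the index to all integers
by $P_{c-N}=zP_c$. By (\ref{drin}), increasing $L$ by one replaces $P_c$ by
\begin{equation}
P_c+P_{c-1}+\cdots+P_{c-N+1}.
\label{step}
\end{equation}
Fix $z$ with ${\rm Im}\,z>0$. We claim that no $P_c$ vanishes, and that
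their arguments can be chosen nonincreasing in $c$, with
$\arg P_{c-N}=\arg P_c+\arg z$. This is clear for $L=1$. If it holds for
$L$, then $P_c,\ldots,P_{c-N}$ lie in this order in a sector of opening
$\arg z<\pi$. So the sum (\ref{step}) is not zero. Passing from $c$ to $c-1$
removes the term of smallest argument and adds one of largest argument.
Hence the claim holds for $L+1$.

Thus the roots of $P_0$ are real, and they are negative because its
coefficients are positive. Also ${\rm Im}(P_c/P_0)\le0$ in the upper half
plane for $0<c<N$. Therefore $P_c/P_0$ has only simple poles, with positive
residues. The $P_c$ cannot all vanish at a negative $z$, since
$w_L(s)\ne0$ there. Hence the $z_j$ are simple and $\mu_{jc}\ge0$. It also
follows that every $P_c$ has a zero in the closed interval between
consecutive $z_j$.

Next we have
\begin{equation}
s\frac{\rmd w_L}{\rmd s}=Lw_L\,\frac{s+s^2+\cdots+s^N-Nz}{1-z}.
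\label{ode}
\end{equation}
Keeping the powers of $s$ that are multiples of $N$, and putting $z=z_j$, we
get $NP_0'(z_j)=Lx_j\sum_{c=1}^{N-1}P_c(z_j)$. So $\sum_c\mu_{jc}=N/L$, which
gives the first part of (\ref{global}).

Put $z=-\rme^{N\theta}$, so that $\rmd x=-Ny^2\rmd\theta$. The fraction in
(\ref{ode}) is bounded on the rays $s^N<0$. The vector
${\bf p}(\theta)=(\rme^{c\theta}P_c)_{0\le c<N}$ is a fixed invertible linear
transform of the $N$ values of $w_L$ at $s^N=z$. It is therefore nonzero, and
$|\rmd{\bf p}/\rmd\theta|\le CL|{\bf p}|$ in the maximum norm, with $C$
depending only on $N$. On a $\theta$-interval of length $\Delta$ between
consecutive roots, each component vanishes somewhere. Hence
$\max|{\bf p}|\le CL\Delta\max|{\bf p}|$ on this interval, and
$\Delta\ge1/(CL)$. Over a distance $1/(CL)$ in $\theta$, the function $y^2$
changes by a bounded factor. This gives the second part of (\ref{global}).

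Finally,
\begin{equation}
P_c(z)=\frac1N\sum_{s^N=z}s^{-c}\Big(\frac{1-z}{1-s}\Big)^L.
\end{equation}
For $x$ in a compact subset of $(0,1)$, the two terms
$s=\rme^{\theta\pm\rmi\pi/N}$ dominate exponentially. Let
$\varphi=-\arg(1-\rme^{\theta+\rmi\pi/N})$. Up to a positive factor
independent of $c$,
\begin{equation}
P_c=\rme^{-c\theta}\big[\cos(L\varphi-\pi c/N)+O(\rme^{-\gamma'L})\big],
\label{asym}
\end{equation}
and the derivative of the error obeys a bound of the same form.
Differentiation gives $\rmd\varphi/\rmd x=-\pi\beta(x)$. The roots are
exponentially close to the zeros of $\cos L\varphi$, which yields the spacing
in (\ref{local}). Since $\mu_{jc}=P_c/(x\,\rmd P_0/\rmd x)$ at $x_j$, and
$\beta_c=\rme^{-c\theta}\sin(\pi c/N)/(\pi x)$, the second part of
(\ref{local}) also follows from (\ref{asym}).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{References}
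\begin{thebibliography}{99}

\bibitem{AMPTY}
Au-Yang H, McCoy B M, Perk J H H, Tang S and Yan M-L 1987
Commuting transfer matrices in the chiral Potts models
{\it Phys. Lett.} A {\bf 123} 219--23

\bibitem{BPA}
Baxter R J, Perk J H H and Au-Yang H 1988
New solutions of the star-triangle relations for the chiral Potts model
{\it Phys. Lett.} A {\bf 128} 138--42

\bibitem{vGR}
von Gehlen G and Rittenberg V 1985
$Z_n$-symmetric quantum chains with an infinite set of conserved charges and
$Z_n$ zero modes {\it Nucl. Phys.} B {\bf 257} 351--70

\bibitem{Bax}
Baxter R J 1989 Superintegrable chiral Potts model: Thermodynamic
properties, an ``inverse'' model, and a simple associated Hamiltonian
{\it J. Stat. Phys.} {\bf 57} 1--39

\bibitem{AMP}
Albertini G, McCoy B M and Perk J H H 1989
Eigenvalue spectrum of the superintegrable chiral Potts model
{\it Adv. Stud. Pure Math.} {\bf 19} 1--55

\bibitem{Davies}
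Davies B 1990 Onsager's algebra and superintegrability
{\it J. Phys. A: Math. Gen.} {\bf 23} 2245--61

\bibitem{NiDe}
Nishino A and Deguchi T 2008 An algebraic derivation of the eigenspaces
associated with an Ising-like spectrum of the superintegrable chiral Potts
model {\it J. Stat. Phys.} {\bf 133} 587--615

\bibitem{AP2}
Au-Yang H and Perk J H H 2009 Eigenvectors in the superintegrable model II:
Ground state sector {\it J. Phys. A: Math. Theor.} {\bf 42} 375208

\bibitem{AP4}
Au-Yang H and Perk J H H 2011 Quantum loop subalgebra and eigenvectors of
the superintegrable chiral Potts transfer matrices
{\it J. Phys. A: Math. Theor.} {\bf 44} 025205
{\it Preprint} arXiv:0907.0362

\bibitem{Iorgov}
Iorgov N, Shadura V, Tykhyy Yu, Pakuliak S and von Gehlen G 2009
Spin operator matrix elements in the superintegrable chiral Potts quantum
chain {\it Preprint} arXiv:0912.5027

\bibitem{AP5}
Au-Yang H and Perk J H H 2010 Spontaneous magnetization of the integrable
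chiral Potts model {\it Preprint} arXiv:1003.4805

\bibitem{FM}
Fabricius K and McCoy B M 2010 Correlation functions for the three state
superintegrable chiral Potts spin chain of finite lengths
{\it Preprint} arXiv:1001.0614

\bibitem{Zhu}
Zhu H 2026 A symmetry formula for correlation functions in the
superintegrable chiral Potts spin chain {\it Preprint} arXiv:2603.27930

\bibitem{Rigol}
Rigol M, Dunjko V, Yurovsky V and Olshanii M 2007 Relaxation in a completely
integrable many-body quantum system {\it Phys. Rev. Lett.} {\bf 98} 050405

\bibitem{BMD}
Barouch E, McCoy B M and Dresden M 1970 Statistical mechanics of the XY
model I {\it Phys. Rev.} A {\bf 2} 1075--92

\bibitem{CEF}
Calabrese P, Essler F H L and Fagotti M 2012 Quantum quench in the transverse
field Ising chain I, II {\it J. Stat. Mech.} P07016, P07022

\bibitem{GEF}
Gluza M, Eisert J and Farrelly T 2019 Equilibration towards generalized Gibbs
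ensembles in non-interacting theories {\it SciPost Phys.} {\bf 7} 038

\bibitem{KBP}
Klobas K, Bertini B and Piroli L 2021 Exact thermalization dynamics in the
``Rule 54'' quantum cellular automaton {\it Phys. Rev. Lett.} {\bf 126} 160602

\bibitem{CE}
Caux J-S and Essler F H L 2013 Time evolution of local observables after
quenching to an integrable model {\it Phys. Rev. Lett.} {\bf 110} 257203

\bibitem{Ilievski}
Ilievski E, De Nardis J, Wouters B, Caux J-S, Essler F H L and Prosen T 2015
Complete generalized Gibbs ensembles in an interacting theory
{\it Phys. Rev. Lett.} {\bf 115} 157201

\bibitem{Lych}
Lychkovskiy O 2021 Closed hierarchy of Heisenberg equations in integrable
models with Onsager algebra {\it SciPost Phys.} {\bf 10} 124
{\it Preprint} arXiv:2012.00388

\bibitem{Fendley}
Fendley P 2014 Free parafermions {\it J. Phys. A: Math. Theor.} {\bf 47} 075001

\bibitem{Tarasov}
Tarasov V O 1992 Cyclic monodromy matrices for the $R$-matrix of the
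six-vertex model and the chiral Potts model with fixed spin boundary
conditions {\it Int. J. Mod. Phys.} A {\bf 7} (Suppl.~1B) 963--75

\bibitem{JMS}
Jimbo M, Miwa T and Smirnov F 2009 Hidden Grassmann structure in the XXZ
model III: Introducing the Matsubara direction
{\it J. Phys. A: Math. Theor.} {\bf 42} 304018

\bibitem{DG}
Dolan L and Grady M 1982 Conserved charges from self-duality
{\it Phys. Rev.} D {\bf 25} 1587--604

\bibitem{CCR}
Cassidy A C, Clark C W and Rigol M 2011 Generalized thermalization in an
integrable lattice system {\it Phys. Rev. Lett.} {\bf 106} 140405

\bibitem{MV}
Montgomery H L and Vaughan R C 1974 Hilbert's inequality
{\it J. London Math. Soc.} (2) {\bf 8} 73--82

\bibitem{Joch}
Jochemko K 2018 On the real-rootedness of the Veronese construction for
rational formal power series {\it Int. Math. Res. Not.} {\bf 2018} 4780--98

\end{thebibliography}
\end{document}
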